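\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbf P}
\newcommand{\II}{\mathcal I}
\newcommand{\HH}{\mathscr H}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}

\begin{document}

\title[Pinball dynamics]{Pinball dynamics: short proofs and unbounded energy for every parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pinball map is a discontinuous area-preserving twist map of the cylinder with one parameter $\alpha$. Arnold and Zharnitsky gave an asymptotic description of its first return map and stated that it has an unbounded trajectory when $\alpha=1/\ln 2m$. This paper gives short proofs of both results, for all $\alpha>0$. The return map is found by adding two linear relations; its published arXiv formula needs a correction, which is supplied. Unbounded trajectories are obtained with no estimates, by regarding the map as an interval exchange without connections.
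\end{abstract}

\maketitle

\section{Introduction.}

In KAM theory, a smooth and small perturbation of an integrable twist map retains invariant curves, and these curves confine the action forever. Impacts and switching lead to discontinuous perturbations. The invariant curves may then disappear, and one has to decide by other means whether the energy stays bounded.

Arnold and Zharnitsky \cite{AZ} proposed the pinball map as a model for this question and stated two theorems about it. The first describes a return map at high energy. The second asserts that an unbounded trajectory exists for a sequence of parameter values. Their proof of the first counts the steps in one revolution and computes the return map case by case. Their proof of the second carries the expansion one order further and looks for a resonant initial condition. We know of no other proofs.

Here the two theorems are proved independently of each other. For the first, we choose a coordinate in which a revolution consists of a dilation, a reflection and the inverse dilation. The second follows from compactness and from the fact that a circle cannot contain infinitely many disjoint arcs of equal length.

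Two points of comparison should be made at the outset. The formula displayed in Theorem~1 of \cite{AZ} is incorrect as printed, so we prove a corrected one. Also, the unbounded trajectory of \cite{AZ} is worked out for $m=1$, and a trajectory of that kind does not exist for $m\ge3$. Both claims are verified in the appendix. All references to \cite{AZ} are to the arXiv text; we have not compared it with the journal version.

\section{Discontinuous twist maps and interval exchanges.}

The $\alpha\mathsf z$-maps of \cite{AZ} advance the angle by $\alpha I^{\mathsf z}$ and then change the action $I$ by $\pm1$, according to the half of the circle in which the angle lands. We recall some related systems.

\subsubsection*{Example 1: Zero twist.}
For $\mathsf z=0$ the action records the discrepancy of a rotation with respect to a half-circle. It is unbounded for irrational rotations, by Kesten's theorem \cite{Kesten}.

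\subsubsection*{Example 2: Linear twist.}
The case $\mathsf z=1$ is a discontinuous standard map. Arnold, Dauer, Doucette and Wolf \cite{ADDW} view it as an exchange of infinitely many intervals. They find both bounded and escaping behavior for rational parameters.

\subsubsection*{Example 3: Outer billiards and Fermi--Ulam models.}
Unbounded orbits of nonsmooth outer billiards were found by Schwartz \cite{Schwartz} and by Dolgopyat and Fayad \cite{DF}. De Simoi and Dolgopyat \cite{DD} study acceleration by a piecewise smooth wall through a high energy normal form.

\subsubsection*{Keane's criterion.}
Keane \cite{Keane} proved that a finite interval exchange is minimal if it has no connections, that is, no orbit running from one singularity to another. The criterion fails for infinite exchanges \cite[\S4.3]{DHV}, but a bounded trajectory sees only finitely many intervals. Our proof that no trajectory is bounded adapts the classical proof of the criterion, which follows a boundary point of an orbit closure; see for instance \cite[Appendix]{MT}. We give the argument in full. Maps of a stack of circles like ours were studied for generic sequences of rotation angles by M\'alaga Sabogal \cite{Malaga}.

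\section{Pinball system.}

Let $\sigma$ be the $2$-periodic function equal to $1$ on $(0,1)$ and to $-1$ on $(1,2)$. It is odd. For $\alpha>0$, the pinball map $\PP$ is
\begin{equation}\label{eq:P}
\begin{cases}
\varphi_1=\varphi+\dfrac{\alpha}{I}\mod 2,\\[4pt]
I_1=I+\sigma(\varphi_1).
\end{cases}
\end{equation}
This is the sign used in the mechanical model and in the proofs of \cite{AZ}. The opposite sign, which appears in their displayed definition, gives a map conjugate to \eqref{eq:P} by $\varphi\mapsto\varphi+1$. A \emph{trajectory} is an infinite forward orbit $(\varphi_n,I_n)$ with $I_n>0$ for all $n$ and $\varphi_n\notin\Z$ for $n\ge1$. Its actions lie in one \emph{lattice}
\[
\Lambda=\{\theta,\theta+1,\theta+2,\dots\},\qquad 0<\theta\le1 .
\]

As in \cite{AZ}, the fundamental domain and its rescaled angle are
\[
\Phi=\Bigl\{(\varphi,I):0<\varphi<\frac{\alpha}{I-1}\Bigr\},\qquad x=\frac{(I-1)\varphi}{\alpha}\in(0,1).
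\]
We write $[\cdot]$ and $\{\cdot\}$ for the integer and fractional parts. Constants in $O(\cdot)$, and the meaning of ``large'', depend only on $\alpha$.

\begin{theorem}\label{th:main}
Let $\alpha>0$, $\mu=e^{1/\alpha}$ and
\[
g_\mu(I,x)=\Bigl[(\mu-1)(I-1)+\mu\bigl(\tfrac12-x\bigr)+\tfrac12\Bigr]-(\mu-1)(I-1).
\]
For large $I$, the first return map $(x,I)\mapsto(x',I')$ of $\Phi$ is defined for all but finitely many $x$, and
\begin{equation}\label{eq:return}
\begin{cases}
x'=x+\dfrac2\mu\,g_\mu(I,\hat x)+O(I^{-1})\mod 1,\\[4pt]
I'=I+\chi_+(x)-\chi_-(x),
\end{cases}
\end{equation}
with $\hat x=x+O(I^{-1})$. Here $\chi_+$ and $\chi_-$ are the indicators of two intervals $\II_+$ and $\II_-$, which depend on $I$ and may be empty. They lie within $\mu^{-1}+O(I^{-1})$ of $0$ and of $1$, respectively. The first equation holds in $\R$ if $x'$ is replaced by $x'+I'-I$.
\end{theorem}

The function $g_\mu$ is a step function of $x$, so $\hat x$ can be replaced by $x$ except within $O(I^{-1})$ of a jump. Thus the return map is an $O(I^{-1})$ perturbation of an explicit piecewise translation, with both the values and the jumps moved by $O(I^{-1})$. The restriction $\mu<3$ of \cite{AZ} is not needed.

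Call a lattice $\Lambda$ \emph{nonresonant} if no sum $\alpha/k_1+\dots+\alpha/k_r$ with $r\ge1$ and $k_j\in\Lambda$ is an integer. Repetitions among the $k_j$ are allowed.

\begin{theorem}\label{th:escape}
For every $\alpha>0$ the map \eqref{eq:P} has an unbounded trajectory. More precisely:
\begin{enumerate}
\item[(a)] All but countably many lattices are nonresonant. The lattice $\N$ is nonresonant if $\alpha$ is irrational, in particular if $\alpha=1/\ln 2m$ with $m\in\N$.
\item[(b)] If $\Lambda$ is nonresonant and $a\in\Lambda$, there is a trajectory with actions in $\Lambda$ and $I_n\ge a$ for all $n$.
\item[(c)] If $\Lambda$ is nonresonant, every trajectory with actions in $\Lambda$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is needed because an orbit may reach $I\le0$, where the model ends. Unbounded means $\sup I_n=\infty$, and no growth rate is claimed. For $\alpha=1/\ln2$ and $\alpha=1/\ln4$, the appendix also gives explicit trajectories with $I_n\to\infty$.
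\end{remark}

\begin{remark}
The proofs of (b) and (c) use the twist $\alpha/I$ only through nonresonance. The proof of the first assertion of (a) uses only its strict monotonicity. Hence every $\alpha\mathsf z$-map with $\alpha>0$ and $\mathsf z\ne0$ has an unbounded trajectory.
\end{remark}

\section{Proof of Theorem \ref{th:main}.}

Fix the lattice $\Lambda$ containing $I$. For $k\in\Lambda$ with $k\ge1$, call $\Delta_k=[k-\frac12,k+\frac12]$ the \emph{cell} with center $k$. Let $h$ be a continuous function with slope $1/k$ on each $\Delta_k$. A step made with action $k$ then has length $\alpha$ times the increment of $h$ over $\Delta_k$. Define an increasing function $F$ by
\[
h(F(u))-h(u)=\frac1\alpha=\ln\mu .
\]
It will describe half a revolution, and it is almost linear.

\begin{lemma}\label{lm:linear}
$F(u)=\mu u+O(u^{-1})$, and hence $F^{-1}(v)=v/\mu+O(v^{-1})$.
\end{lemma}

Given $(x,I)\in\Phi$ with $I$ large, put
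\begin{equation}\label{eq:uv}
J=I-1,\qquad u=J+\tfrac12-x,\qquad v=F(u),\qquad u'=F^{-1}(2K-v),
\end{equation}
where $K$ is the center of the cell containing $v$. Thus $2K-v$ is the mirror image of $v$ in its cell, and Lemma~\ref{lm:linear} gives
\begin{equation}\label{eq:close}
|u'-u|\le\mu^{-1}+O(I^{-1})<1 .
\end{equation}
We discard the finitely many $x$ for which $v$ or $u'$ is an endpoint of a cell. For the others, the return map is known exactly.

\begin{lemma}\label{lm:exact}
Let $J'$ be the center of the cell containing $u'$. Then the first return to $\Phi$ is given by $I'=J'+1$ and $u'=J'-\frac12+x'$.
\end{lemma}

\begin{lemma}\label{lm:intervals}
We have $|I'-I|\le1$. The sets $\II_\pm=\{x:I'=I\pm1\}$ are intervals, located as stated in Theorem~\ref{th:main}.
\end{lemma}

Lemma~\ref{lm:intervals} is the second equation of \eqref{eq:return}. For the first, add the relations
\[
v=\mu u+O(I^{-1}),\qquad 2K-v=\mu u'+O(I^{-1}).
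\]
Since $u+u'=J+J'+x'-x$, the result is
\[
x'+I'-I=x+\frac2\mu(K-\mu J)+O(I^{-1}).
\]
Define $\hat x$ by $v=\mu(J+\frac12-\hat x)$, so that $\hat x=x+O(I^{-1})$. As $K-J$ is the integer nearest to $v-J$, we have $K-\mu J=g_\mu(I,\hat x)$. This proves Theorem~\ref{th:main}. \qed

\section{Proofs.}

\subsection*{Proof of Lemma \ref{lm:linear}}
On $\Delta_k$ the derivative of $h(u)-\ln u$ is $O(k^{-2})$. Its increment over the whole cell is
\[
\frac1k-\ln\frac{k+1/2}{k-1/2}=O(k^{-3}).
\]
Summing over cells gives $h(u)=\ln u+\mathrm{const}+O(u^{-2})$. Since $F(u)>u$, it follows that $\ln F(u)=\ln(\mu u)+O(u^{-2})$. \qed

\subsection*{Proof of Lemma \ref{lm:exact}}
We follow the staircase of actions up and down, as in \cite{AZ}, with the angle lifted to $\R$. Since $I$ is large, all steps below are shorter than $1$.

The initial angle is $\alpha x/J=\alpha\bigl(h(J+\frac12)-h(u)\bigr)$. Until the angle passes $1$, the steps are made with actions $J+1,J+2,\dots$. After the step with action $k$ the angle is
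\[
\alpha\bigl(h(k+\tfrac12)-h(u)\bigr)=1+\alpha\bigl(h(k+\tfrac12)-h(v)\bigr).
\]
So it passes $1$ at the step with action $K$. Because $h$ is linear on $\Delta_K$, the excess over $1$ can also be written as $\alpha\bigl(h(2K-v)-h(K-\frac12)\bigr)$.

The next steps are made with actions $K-1,K-2,\dots$. After the step with action $k$ the angle is
\[
1+\alpha\bigl(h(2K-v)-h(k-\tfrac12)\bigr)=2+\alpha\bigl(h(u')-h(k-\tfrac12)\bigr).
\]
So it passes $2$ at the step with action $J'$, with excess $\alpha(u'-J'+\frac12)/J'$. The action then becomes $J'+1$, and the point lies in $\Phi$ with the stated $x'$. No intermediate point lies in $\Phi$: on the way up the angle exceeds the length of the last step, and on the way down it exceeds $1$. \qed

\subsection*{Proof of Lemma \ref{lm:intervals}}
The bound $|I'-I|\le1$ follows from \eqref{eq:close}. Put $b=F(J+\frac12)$, so that $v<b$. By Lemma~\ref{lm:exact}, the action increases exactly when $u'>J+\frac12$, that is, when $2K-v>b$. In that case $b$ lies between $v$ and its mirror image, so it lies in the same cell. Hence $x\in\II_+$ if and only if
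\begin{equation}\label{eq:plus}
K_b-\tfrac12<v<\min(b,\,2K_b-b),
\end{equation}
where $K_b$ is the center of a cell containing $b$. Since $v$ is monotone in $x$, this defines an interval. On it, $x=J+\frac12-u<u'-u\le\mu^{-1}+O(I^{-1})$. For $\II_-$, take $b=F(J-\frac12)$ and reverse the inequalities: the condition is $\max(b,2K_b-b)<v<K_b+\frac12$, and it implies $1-x<u-u'$. \qed

\subsection*{Proof of Theorem \ref{th:escape}}

{\bf (a)} Each of the countably many sums $\sum_j\alpha/(\theta+n_j)$, with integers $n_j\ge0$, is strictly monotone in $\theta$. So it is an integer for at most countably many $\theta$. For $\Lambda=\N$ each sum is a positive rational multiple of $\alpha$. Finally, $\ln2m$ is irrational because $e$ is transcendental.

From now on $\Lambda$ is nonresonant. We use this in the following form:
\begin{equation}\label{eq:star}
\text{if $\varphi_{n+1}=\varphi_n+\alpha/I_n$ with $I_n\in\Lambda$, then the $\varphi_n$ are distinct mod $1$.}
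\end{equation}

\medskip
{\bf (b)} For $N\in\N$, start at action $a+N$. Choose the initial angle outside a countable set, so that no later angle can be an integer. If the orbit never reaches the level $a$, we are done. Otherwise it first does so at a time $t\ge N$. Since $\sigma$ is odd, the reversed sequence
\[
(\psi_n,L_n)=(-\varphi_{t+1-n},\,I_{t-n}),\qquad 0\le n\le t,
\]
also obeys \eqref{eq:P}. It has $L_0=a$ and $a\le L_n\le a+n$.

Let $N\to\infty$ and take a diagonal subsequence along which $(\psi_n,L_n)$ converges for each $n$. The limit is an infinite sequence with actions at least $a$. It obeys the first equation of \eqref{eq:P} always, and the second whenever the new angle is not an integer. By \eqref{eq:star} at most one angle is an integer, so a tail of the sequence is the required trajectory.

\medskip
{\bf (c)} Suppose a trajectory $(z_n)$ is bounded. It then lies in a finite union $Y$ of circles $(\R/2\Z)\times\{k\}$, $k\in\Lambda$. Let $\Omega\subset Y$ be its set of limit points, which is compact and nonempty.

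The map $\PP$ is injective, because $I=I_1-\sigma(\varphi_1)$. The singular points of $\PP$ and $\PP^{-1}$ in $Y$ form the finite sets
\[
S_+=\{\varphi+\alpha/I\in\Z\},\qquad S_-=\{\varphi\in\Z\}.
\]
Let $A$ be an open arc that meets $\Omega$ and misses $S_\pm$. Then $\PP^{\pm1}$ translates $A$ onto an arc of $Y$, and for $n\ge1$ we have $z_n\in A$ if and only if $z_{n\pm1}\in\PP^{\pm1}(A)$. Therefore
\begin{equation}\label{eq:inv}
\PP^{\pm1}(A\cap\Omega)=\PP^{\pm1}(A)\cap\Omega .
\end{equation}

A \emph{gap} is a component of $Y\setminus\Omega$ on a circle that meets $\Omega$. Gaps exist. Indeed, on the highest circle meeting $\Omega$, the half-circle $\varphi+\alpha/I\in(0,1)$ is sent higher still, so it misses $\Omega$ by \eqref{eq:inv}.

Let $p_0$ be the left end of a gap. By \eqref{eq:inv}, applied to short arcs, the points $p_n=\PP^np_0$ are left ends of gaps $G_n$ for as long as they are defined. Forward iteration can be stopped only by an integer angle at a time $n\ge1$, and backward iteration only by an integer angle at a time $n\le0$. By \eqref{eq:star} these cannot both occur. So, for one choice of sign, $p_{\pm n}$ is defined for all $n\ge0$. By \eqref{eq:star} again these points are distinct, and so the gaps $G_{\pm n}$ are disjoint.

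A point of $S_\pm$ lies in the closure of at most two gaps. Hence the closure of $G_{\pm n}$ misses $S_\pm$ for all large $n$. Applying \eqref{eq:inv} to a slightly longer arc, we see that $\PP^{\pm1}$ translates $G_{\pm n}$ onto $G_{\pm(n+1)}$. Thus $Y$ contains infinitely many disjoint arcs of the same positive length, which is impossible.

Together, (a), (b) and (c) give an unbounded trajectory for every $\alpha>0$. \qed

\appendix
\section{}

This appendix compares the results with \cite{AZ}. It is not used in the proofs above. Throughout, $\Lambda=\N$.

\subsection*{The formula for the return map.}
For $1<\mu<3$, the paper \cite{AZ} uses the function
\[
\HH_\mu(s)=\chi_{\ge0}\bigl(\mu+2\{\mu s\}-3\bigr)-\{\mu s\}.
\]
Substitution in the definition of $g_\mu$ gives
\[
g_\mu(I,0)=1+\HH_\mu(I-1),\qquad g_\mu(I,1)=1+\HH_\mu(I-2)-\mu .
\]
Between these values $g_\mu$ descends by unit jumps, spaced $1/\mu$ apart. After multiplication by $2/\mu$, the two end values agree mod $1$ with the shifts derived for $\II_+$ and $\II_-$ in the proof of \cite[Lemma~3]{AZ}.

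The statement of \cite[Theorem~1]{AZ}, however, has in place of $g_\mu$ the expression
\[
\HH_\mu\bigl(I-1-\chi^{(1)}\bigr)+\tfrac12(1+\chi_++\chi_-)-\bigl(\chi^{(0)}+\chi^{(1)}\bigr),
\]
where $\chi^{(0)}$ and $\chi^{(1)}$ are the indicators of $[0,\mu^{-1}]$ and $[1-\mu^{-1},1]$. Take $\mu=2$. Then $\HH_2$ vanishes on integers, so this expression predicts a shift of $\frac12$ mod $1$ wherever the action is unchanged. But $g_2(I,x)=0$ near $x=\frac25$, and at that point Theorem~\ref{th:main} gives $I'=I$ and $x'=\frac25+O(I^{-1})$. The difference is the rescaled length $1/\mu$ of the step that crosses $\varphi=1$. That step is omitted in the neutral case of the computation in \cite{AZ}.

\subsection*{Trajectories that gain at every return.}
The construction in \cite{AZ} seeks a trajectory that stays in $\II_+$. It is carried out for $m=1$, and the other values of $m$ are said to be similar. The same idea, combined with Lemma~\ref{lm:exact}, shows exactly when this is possible.

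\begin{proposition}
Let $\alpha=1/\ln2m$. A trajectory with integer actions whose action increases at every return to $\Phi$ exists if and only if $m\le2$.
\end{proposition}

\begin{proof}
Here $\mu=2m$, and $\mu(J+\frac12)$ is an integer. By Lemma~\ref{lm:linear} and \eqref{eq:plus}, for large $J$ we have $K=\mu(J+\frac12)$ on $\II_+$, and the ends of $\II_+$ tend to $0$ and $1/(2\mu)$. Add the equations $h(v)-h(u)=\ln\mu$ and $h(2K-v)-h(u')=\ln\mu$. Since $h$ is linear on cells, on $\II_+$ this gives
\[
\frac xJ-\frac{x'}{J+1}=\varepsilon_J,\qquad
\varepsilon_J:=2\Bigl(\ln\mu+H_J-H_K+\frac1{2K}\Bigr),
\]
where $H_n=1+\frac12+\dots+\frac1n$. The classical expansion $H_n=\ln n+\gamma+\frac1{2n}-\frac1{12n^2}+O(n^{-4})$ yields
\[
\varepsilon_J=\frac c{J^2}+O(J^{-3}),\qquad c=\frac1{12}+\frac1{6\mu^2}.
\]
If a trajectory gains at every return, let $x_J$ be its rescaled angle at the return with $I=J+1$. Then $x_J/J\to0$, so for large $J$
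\begin{equation}\label{eq:explicit}
x_J=J\sum_{j\ge J}\varepsilon_j=c+O(J^{-1}).
\end{equation}
Since $x_J\in\II_+$, we need $c\le1/(2\mu)$, that is, $\mu^2-6\mu+2\le0$. This forces $\mu\in\{2,4\}$. Conversely, for these two values $0<c<1/(2\mu)$. The points \eqref{eq:explicit} then lie in $\II_+$ for all large $J$, and the return map sends each of them to the next.
\end{proof}

For $m=1$ we get $c=\frac18$, the value found in \cite{AZ}. For $m=2$ we get $c=\frac3{32}$. For $m\ge3$, the unbounded trajectories with integer actions given by Theorem~\ref{th:escape} must fail to gain at infinitely many returns.

\end{document}
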